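# Classical–Quantum Gaps: A Classification for Four Observed Nodes or Two Latent Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal structure has a *classical–quantum gap* if quantum latent nodes produce a distribution that classical ones cannot. Henson, Lal and Pusey gave a graphical criterion that excludes a gap, and began a classification of the other structures. So far the existence of a gap has been decided for three observed nodes, and for six nodes in total.

We decide it for all structures with at most four observed nodes and any number of latent nodes. We also decide it for all structures with at most two latent nodes per district and any number of observed nodes. In both classes there is a gap exactly when the criterion fails, so every structure with an inequality constraint has a quantum violation. This covers all structures with at most seven nodes. The proof uses no computer search.

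## 1 Introduction

A Bayesian network with latent nodes constrains its observed variables in two ways. It imposes *conditional independences*, and it may also impose *inequalities*. Henson, Lal and Pusey (HLP) [11] showed that the independences survive when the latent nodes carry quantum systems. The inequalities need not survive.

**Example 1 (Bell).** Two observed nodes $a,b$ share a latent cause and receive settings from observed nodes $u\to a$ and $v\to b$. A classical cause obeys the CHSH inequality [6], which an entangled pair of qubits violates.

Write $\mathcal C(G)\subseteq\mathcal Q(G)\subseteq\mathcal I(G)$ for the classical distributions of a structure $G$, its quantum distributions, and the distributions that satisfy its conditional independences. A gap $\mathcal C\ne\mathcal Q$ requires $\mathcal C\neq\mathcal I$. *Does the converse hold?* This question arises from the classification programme of [11] and is asked explicitly in [17].

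**Known gaps, and their limits.** The answer is yes for three observed nodes [5, 10, 17, 22]. Khanna, Pusey and Colbeck [14] completed the case of six nodes in total, relying in part on announced work. For four observed nodes, the classical question has been studied by computer [2, 13]. There are 2809 marginalized structures, of which 996 fail the HLP criterion, and [13] proves $\mathcal C\ne\mathcal I$ for all but three of these. This identifies the candidates for a gap, but does not provide quantum violations.

**The goal of this paper.** We show that every one of these candidates has a gap, and we prove the same for a class of unbounded size.

**Theorem 2 (Classification).** *Let $G$ be a causal structure that has at most four observed nodes, or in which every district has at most two maximal faces (Def. 5). The following are equivalent:*

1. *$G$ satisfies the HLP criterion;*
2. *$\mathcal C(G)=\mathcal I(G)$;*
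3. *$\mathcal C(G)=\mathcal Q(G)$.*

The second hypothesis holds whenever $G$ has at most two latent nodes. A structure with seven nodes has at most four observed or at most two latent ones, which gives the following.

**Corollary 3.** *The equivalence holds for every causal structure with at most seven nodes.*

**Contributions and challenges.** The standard way to obtain a gap, due to Fritz [10], is to embed a Bell test and have other nodes announce its settings. The announcements certify which latent causes produced the settings. Directed edges interfere with this argument, because *every announcement is also a message*. A node that shares a random key with its child can encode information in its output without changing the observed distribution.

We give three constructions that withstand such messages (Sec. 4.2). Two of them rest on an inequality for independent random sets (Lemma 14). We then show that these three patterns and three derived from known gaps account for every case (Sec. 5).

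**Motivational example: the chain.** Take $A\to B\to C\to D$, with latent causes on $\{A,B\}$, $\{A,C\}$, $\{A,D\}$ and $\{B,C,D\}$. This structure implies no conditional independence, and each of its three-node restrictions realizes every distribution. Suppose $A$ and $C$ run a Bell test. Then $B$ can leak the setting of $A$ to $C$, and $C$ can help $D$ to fake the certification. Lemma 16 blocks both strategies. It uses a test whose outcomes are so strongly correlated that the output of $C$ has no room for a second message.

## 2 Preliminaries

### 2.1 Causal structures

A **causal structure** is a finite DAG whose nodes are observed or latent. Observed variables take values in arbitrary finite sets, and $\mathcal C(G),\mathcal Q(G),\mathcal I(G)$ range over all choices of these sets. The set $\mathcal I(G)$ is defined by the d-separations among observed nodes. We call $G$ **gap-free** if $\mathcal C(G)=\mathcal Q(G)$.

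The **HLP moves** are:

- delete an edge or an isolated latent node;
- add $X\to Y$ if there is a directed path from $X$ to $Y$ through latent nodes only;
- add $X\to Y$ if $X$ has a latent parent and every parent of $X$ is a parent of $Y$.

A structure $G$ satisfies the **HLP criterion** if these moves turn it into a latent-free DAG all of whose d-separations hold in $G$.

**Theorem 4 ([11]).** *We have $\mathcal C(G)\subseteq\mathcal Q(G)\subseteq\mathcal I(G)$, and the three sets are equal if $G$ satisfies the HLP criterion.*

### 2.2 Marginalized DAGs

**Definition 5 (mDAG [8]).** An **mDAG** is a DAG on a set $V$ of observed nodes, together with a family of subsets of $V$ called **faces**. The family contains the singletons and is closed under taking subsets.

Distinct nodes are **siblings**, written $u\leftrightarrow v$, if $\{u,v\}$ is a face. A node with a sibling is **confounded**. A **district** is a connected component of the sibling relation.

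We write $u\rhd v$ if $u\to v$ or $u\leftrightarrow v$. In either case $u$ can output a fresh random value that $v$ also knows. Two nodes are **adjacent**, $u\sim v$, if $u\rhd v$ or $v\rhd u$. In an mDAG, parents $\mathrm{pa}(v)$, children and ancestors are always observed nodes, and a node is not its own ancestor.

Every causal structure gives an mDAG. Apply the second HLP move exhaustively, delete the edges into latent nodes, and let the child sets of the latent nodes generate the faces. This preserves $\mathcal C$ and the observed d-separations [8]. It does not enlarge $\mathcal Q$, since latent nodes can forward classical values and quantum systems. Hence *it suffices to prove that (3) implies (1) for mDAGs*.

**Models.** A **classical model** has one independent latent variable per face, read by the nodes of that face. Each node is a function of its parents and of the latents it reads. Latents can be taken finite [21], with all values of positive probability. An identity that holds almost surely then holds for *every* assignment of the latents.

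A **quantum model** has one state per face, with a subsystem for each node of the face. Each node measures its subsystems with a POVM chosen according to its parents. All our quantum models are finite-dimensional.

### 2.3 Known gaps

In the **CHSH test** [6], two parties sharing a maximally entangled pair of qubits receive bits $x,y$ and return bits $r,s$. For every $x,y$ they achieve $r\oplus s=xy$ with probability $\cos^2(\pi/8)>4/5$. The resulting law $P(r,s\mid x,y)$ is not *local*, that is, not a mixture of products $P(r\mid x)P(s\mid y)$. We will use the following observation.

> (L) Let $\alpha,\gamma,\mu$ be independent. If $x=x(\alpha)$, $y=y(\gamma)$, $r=r(\alpha,\mu)$ and $s=s(\gamma,\mu)$, then $P(r,s\mid x,y)$ is local.

**Proposition 6.** *The following mDAGs have a gap:*

1. *the instrumental structure: $u\to a\to v$ and $a\leftrightarrow v$* [5, 22];
2. *the unrelated confounders structure: $u\leftarrow a\to v$, with maximal faces $\{u,a\}$ and $\{a,v\}$* [17].

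The classical bound in [17] is obtained numerically, so we give an analytic proof of item 2 in Appendix B.

## 3 Transforming Causal Structures

### 3.1 Restriction and conditioning

The **restriction** $G[S]$ keeps the edges and faces contained in $S$. If $m$ has no parents, the **conditioning** $G/m$ is $G[V-m]$ with every set of siblings of $m$ added as a face.

**Lemma 7.** *If $G[S]$ or $G/m$ has a gap, so does $G$.*

*Proof.* Extend a quantum distribution of $G[S]$ by making the other nodes constant. A classical model of the extension restricts to a classical model on $G[S]$.

Now take a quantum model of $G/m$, with state $\rho$ on the set of siblings of $m$. In $G$, let $m$ share a maximally entangled state with each sibling and measure $\{\rho^T,\mathrm{Id}-\rho^T\}$. The operator-valued factors of a quantum network can be contracted in any order [7], so we contract this part first. On the first outcome, the siblings are left with a positive multiple of $\rho$. Conditioned on that outcome, they therefore reproduce the given distribution.

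In a classical model of $G$, conditioning on $m$ affects only the latents read by $m$. Together these form one variable, independent of the other latents and read only by siblings of $m$. The result is a classical model of $G/m$. ∎

### 3.2 Simplifications

**Definition 8 (Simplification).** Let $G'$ be an mDAG obtained from $G$ by removing a set $S$ of nodes from all non-singleton faces, deleting some edges, and adding some edges out of $S$. It is a **simplification** of $G$ if, for every $u\in S$:

- $u$ and its new children form a face of $G$;
- $\mathrm{pa}_{G'}(u)\subseteq\mathrm{pa}_{G'}(w)$ for every new child $w$ of $u$.

It is **exact** if $\mathcal C(G)\subseteq\mathcal C(G')$. We call $G$ **reducible** if a sequence of exact simplifications leads to an mDAG without confounded nodes.

A confounded node is **simple** if it lies in only one maximal face. A simple node $w$ is **detachable** if $\mathrm{pa}(w)\subseteq\mathrm{pa}(v)$ for every sibling $v$ of $w$. To *detach* $w$ is to make it unconfounded and a parent of all its former siblings. A **leaf** is a node with neither children nor siblings.

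**Proposition 9.**

1. *An exact simplification of a gap-free mDAG is gap-free.*
2. *A reducible mDAG satisfies the HLP criterion.*
3. *Detaching a detachable node is an exact simplification.*
4. *If $z$ is a leaf and $G[V-z]$ is reducible, then $G$ is reducible.*

The proof is in Appendix A. Item 3 is a case of Evans' face splitting [8].

## 4 Gap Patterns

### 4.1 Patterns derived from known gaps

**Lemma 10 (Ancestor).** *Let $u,v$ be distinct and non-adjacent, with $u\rhd a$ and $v\rhd a$. If $a$ is an ancestor of $u$ or $v$, then $G$ has a gap.*

*Proof.* Take a shortest directed path from $a$ to $\{u,v\}$, ending at $v$ say. Acyclicity gives $a\leftrightarrow v$. Let $M$ be the set of nodes of the path other than $v$, and restrict to $M\cup\{u,v\}$. We use distributions in which all nodes of $M$ output the same value $m$.

In a classical model, let $\lambda$ collect the latents read by $u$ and let $\lambda'$ collect the others. Since $u\not\sim v$,
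$$m=h(\lambda,\lambda'),\qquad u=f(m,\lambda),\qquad v=g(m,\lambda').$$
This is a classical model of the unrelated confounders structure. If $u$ has no parent in $M$, then $f$ ignores $m$, and we obtain a classical instrumental model.

If $u$ has a parent in $M$, then $u\leftrightarrow a$ by acyclicity, and the value of $a$ can be copied to both $u$ and $v$. So $G$ runs any quantum model of the unrelated confounders structure. Otherwise it runs any quantum instrumental model. Prop. 6 applies in both cases. ∎

**Lemma 11 (Bell).** *Let $u,a,b,v$ be distinct, with $u\rhd a$, $a\leftrightarrow b$, $v\rhd b$, $u\not\sim b$ and $v\not\sim a$. Then $G$ has a gap.*

*Proof.* Restrict to these four nodes, and assume that Lemma 10 does not apply. Then $a$ and $b$ have no children. Run a CHSH test with outputs $u=x$, $v=y$, $a=(x,r)$ and $b=(y,s)$.

In a classical model, let $\mu$ collect the latents of the faces contained in $\{a,b\}$. Neither $u$ nor $v$ depends on $\mu$. Let $\alpha$ and $\gamma$ be the latents of $\{u,a\}$ and $\{v,b\}$, when these are faces.

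If $\alpha$ exists, we can take $x$ to be a function of $\alpha$:

- If $u\not\to a$, then $a$ computes $x$ from $(\alpha,\mu)$, and $x$ does not depend on $\mu$.
- If $u\to a$, then Lemma 10 excludes $v\rhd u$. So $u$ reads only $\alpha$ and its private latent, which we absorb into $\alpha$.

The same holds for $y$ and $\gamma$. If $\gamma$ does not exist, then $y$ is a function of $x$ and of latents other than $\alpha,\mu$, and symmetrically if $\alpha$ does not exist.

In all cases $\alpha,\gamma,\mu$ are independent given $(x,y)$, with laws $P(\alpha\mid x)$, $P(\gamma\mid y)$ and $P(\mu)$. Since $r=r(x,\alpha,\mu)$ and $s=s(y,\gamma,\mu)$, the test would be local. ∎

**Lemma 12 (Missing face, after [10]).** *Let $S$ be a set of pairwise siblings with no edge between them. If $S$ is not a face, then $G$ has a gap.*

*Proof.* Take $S$ minimal, so that $|S|\ge3$ and its proper subsets are faces. Restrict to $S$. Run a CHSH test between two nodes $a,b$, where all nodes of $S-b$ output $x$ and all nodes of $S-a$ output $y$.

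Classically, $x$ cannot depend on a latent that some node of $S-b$ does not read. So $x$ is a function of the latent of $S-b$. Likewise $y$ is a function of the latent of $S-a$. This contradicts (L). ∎

### 4.2 Patterns with communication

In this subsection $V=\{A,B,C,D\}$. The first pattern certifies the settings on the rounds in which one party stays silent.

**Lemma 13 (Two arrows).** *Suppose the edges are $A\to B$, $C\to D$ and possibly $B\to D$. Suppose $A\leftrightarrow C$, $A\leftrightarrow D$ and $B\leftrightarrow C$, while $\{A,B,C\}$ and $\{A,C,D\}$ are not faces. Then $G$ has a gap.*

*Proof.* Let $x,y\in\{0,1,\bot\}$ be independent, each equal to $\bot$ with probability $2/3$ and otherwise uniform. Share $x$ on $\{A,D\}$, $y$ on $\{B,C\}$, and an entangled pair on $\{A,C\}$.

Node $A$ outputs $\bot$ if $x=\bot$, and otherwise its CHSH setting and outcome $(x,r)$. Node $C$ likewise outputs $\bot$ or $(y,s)$. Finally $B=y$ and $D=x$.

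In a classical model, let $\mu$ collect the latents read by both $A$ and $C$. Let $\alpha$ collect the other latents read by $A$, and $\gamma$ all the rest. Then
$$A=f(\alpha,\mu),\quad C=g(\gamma,\mu),\quad B=b(A,\alpha,\gamma),\quad D=d(B,C,\alpha,\gamma).$$
Put $Z_\alpha=\{\mu:f(\alpha,\mu)=\bot\}$ and $Z'_\gamma=\{\mu:g(\gamma,\mu)=\bot\}$.

*If $Z_\alpha$ meets $Z'_\gamma$, the two sets are equal.* A common element gives $b(\bot,\alpha,\gamma)=d(\bot,\bot,\alpha,\gamma)=\bot$. For these $\alpha,\gamma$, the value $A=\bot$ forces $B=\bot$, hence $C=\bot$. Conversely $C=\bot$ forces $B=\bot$, hence $D=\bot$ and $A=\bot$.

Let $F(\mu)=\Pr(A=\bot\mid\mu)$ and $F'(\mu)=\Pr(C=\bot\mid\mu)$. Then $\mathbb EF=\mathbb EF'=2/3$ and $\mathbb E[FF']=4/9$. Choose $\mu_0$ with $F(\mu_0)F'(\mu_0)\ge4/9$. All sets of the two families that contain $\mu_0$ equal a single set $Z$, which occurs in both families. Every other set is disjoint from $Z$. Thus $F$ and $F'$ are constant on $Z$, and at most $5/9$ outside $Z$.

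Suppose $Z$ omits some value of $\mu$. Then both constants exceed $2/3$, so $(F-\frac23)(F'-\frac23)$ is positive everywhere. But its mean is $0$. Hence $Z$ contains every value of $\mu$.

Choose $\alpha_0,\gamma_0$ with $Z_{\alpha_0}=Z'_{\gamma_0}=Z$. The setting in $f(\alpha,\mu)$ equals $d(\bot,\bot,\alpha,\gamma_0)$, and the setting in $g(\gamma,\mu)$ equals $b(\bot,\alpha_0,\gamma)$. So $x=x(\alpha)$ and $y=y(\gamma)$, contradicting (L). ∎

**Independent random sets.** In the next two patterns we do not identify the origin of the settings. We show instead that each latent cause confines the outcome to a small set, and that independent small sets rarely contain it simultaneously.

**Lemma 14 (Intersection).** *Let $Z$ have law $\nu$ on a finite set. Let $L,T_1,\dots,T_j$ be mutually independent random subsets of that set, with $|L|\le\ell$ and $\nu(T_i)\le\varepsilon_i$. However $Z$ depends on these subsets,*
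$$\Pr(Z\in L\cap T_1\cap\dots\cap T_j)\le(\ell\,\varepsilon_1\cdots\varepsilon_j)^{1/(j+1)}.$$

*Proof.* Put $p(z)=\Pr(z\in L)$ and $q_i(z)=\Pr(z\in T_i)$. The probability is at most
$$\sum_z\min\Big(\nu(z),\ p(z)\prod_iq_i(z)\Big)\le\sum_z\Big(p(z)\prod_i\nu(z)q_i(z)\Big)^{1/(j+1)},$$
because $\min(s,t)\le s^{j/(j+1)}t^{1/(j+1)}$. Apply Hölder's inequality, using $\sum_zp(z)\le\ell$ and $\sum_z\nu(z)q_i(z)\le\varepsilon_i$. ∎

**Lemma 15 (Index).** *Suppose the edges are among $A\to B$, $B\to C$, $B\to D$ and $C\to D$. Suppose $A\leftrightarrow C$, $A\leftrightarrow D$ and $B\rhd C$, while $\{A,B\}$ and $\{A,C,D\}$ are not faces. Then $G$ has a gap.*

*Proof.* Share a uniform $x\in\{0,1\}^n$ on $\{A,D\}$, and $n$ entangled pairs on $\{A,C\}$. The outputs are as follows.

- $A$ measures with CHSH settings $x_1,\dots,x_n$ and outputs $(x,r)$, where $r\in\{0,1\}^n$.
- $B$ outputs a fresh uniform $t\in\{0,1,\bot\}$, known to $C$.
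- $C$ outputs $\bot$ if $t=\bot$. Otherwise it uses setting $t$ on every pair and outputs the result $s$.
- $D$ outputs $x$.

A run *fails* if $t\ne\bot$ and $r\oplus s$ differs from $tx$ in more than $n/5$ positions. The failure probability $e_n$ tends to $0$ by the law of large numbers. Also, $t$ is independent of $A$.

In a classical model, let $\gamma$ collect the latents read by both $A$ and $C$. Let $\delta$ collect the other latents read by $A$, and $\kappa$ all the rest. Then
$$A=f(\gamma,\delta),\quad B=g(A,\kappa),\quad C=h(B,\gamma,\kappa),\quad D=d(B,C,\delta,\kappa).$$
The law of $t$ given $(\gamma,\delta)$ is its law given $A$, which is uniform.

Run the model three times, with the same $(\gamma,\delta)$ and independent copies $\kappa_0,\kappa_1,\kappa_\bot$ of $\kappa$. With probability at least $1/27-2e_n$, the run with $\kappa_\tau$ has $t=\tau$ for each $\tau$, and no run fails. On that event:

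- $x=d(\bot,\bot,\delta,\kappa_\bot)$;
- $x$ lies in the Hamming ball of radius $2n/5$ around $h(0,\gamma,\kappa_0)\oplus h(1,\gamma,\kappa_1)$.

We take the ball to be empty if either value of $h$ is $\bot$. The point and the ball are independent, and the ball has measure at most $e^{-n/50}$ by Hoeffding's inequality. Lemma 14 gives $1/27-2e_n\le e^{-n/100}$, which is false for large $n$. ∎

For the chain we use the noisy Hadamard bases of Khot and Vishnoi [15], with the quantum strategy of [4, 12]. We also need a consequence of two-function hypercontractivity [19, Chs. 9–10]. Let $w,w'$ be uniform in $\{\pm1\}^n$, with independent coordinate pairs of correlation $\rho\in[0,1]$. For sets $S,S'$ of densities $\sigma,\sigma'$,
$$\Pr(w\in S,\ w'\in S')\le(\sigma\sigma')^{1/(1+\rho)}.\tag{1}$$

**Lemma 16 (Chain).** *Suppose the edges are $A\to B\to C\to D$. Suppose $A\leftrightarrow C$, $A\leftrightarrow D$ and $B\leftrightarrow D$, while no face containing $A$ has three nodes. Then $G$ has a gap.*

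*Proof.* Let $K=2^{15}$ and $n=2^{70}$. The characters of $\mathbb F_2^{70}$ form a subgroup $H$ of $\{\pm1\}^n$ consisting of $n$ orthogonal vectors. So every coset $[w]$ of $H$ is an orthogonal basis of $\mathbb R^n$. Fix a labelling $\ell:\{\pm1\}^n\to\{1,\dots,n\}$ that is bijective on each coset.

Let $\pi$ be the law of $\mathbf w=(w_0,\dots,w_K)$, where $w_0$ is uniform and each other $w_i$ is obtained from $w_0$ by flipping every coordinate independently with probability $1/4$. The group $H$ acts on all entries simultaneously and preserves $\pi$. Write $[\mathbf w]$ for the orbit. For each $i$, an element of the orbit is determined by $\ell(w_i)$.

*The quantum model.* Share on $\{A,D\}$ the orbit of a sample of $\pi$. Share a uniform $t\in\{1,\dots,K\}$ on $\{B,D\}$, and a maximally entangled state of local dimension $n$ on $\{A,C\}$.

- $A$ measures in the basis $[w_0]$, and outputs the element $\mathbf w$ of the orbit whose entry $w_0$ is the result.
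- $B$ outputs $(t,[w_t])$.
- $C$ measures in the basis $[w_t]$ and outputs the label of the result.
- $D$ outputs $([\mathbf w],t)$.

The result of $A$ is uniform in its basis, so $Z=(\mathbf w,t)$ has law $\nu=\pi\times\text{uniform}$. The event $W=\{C=\ell(w_t)\}$ has probability
$$\mathbb E\big[\langle w_0,w_t\rangle^2\big]/n^2\ \ge\ \big(\mathbb E\langle w_0,w_t\rangle/n\big)^2=1/4 .$$

*Classical models.* Let $\beta$ and $\gamma$ be the latents of $\{A,B\}$ and $\{A,C\}$, with $\beta$ constant if absent. Let $\delta$ collect the other latents read by $A$, and $\kappa$ all the rest. Then
$$A=f(\beta,\gamma,\delta),\quad B=g(A,\beta,\kappa),\quad C=h(B,\gamma,\kappa),\quad D=d(C,\delta,\kappa).$$
Define
$$\begin{aligned}
L(\delta,\kappa)&=\{(\mathbf w,t): d(\ell(w_t),\delta,\kappa)=([\mathbf w],t)\},\\
S_t(\gamma,\kappa)&=\{w: h((t,[w]),\gamma,\kappa)=\ell(w)\},\\
T(\beta,\kappa)&=\{(\mathbf w,t): t\text{ is the first entry of }g(\mathbf w,\beta,\kappa)\}.
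\end{aligned}$$
Each label accounts for at most one element of $L$, so $|L|\le n$. Each $S_t$ has one element per coset, so its density is $1/n$. Also $\nu(T)=1/K$. On $W$ we have $Z\in L\cap T$ and $w_t\in S_t$.

Run the model twice, with the same $(\beta,\gamma,\delta)$ and independent $\kappa,\kappa'$. Primes refer to the second run. Both runs have the same $\mathbf w$, and
$$\Pr(W\cap W')=\mathbb E\big[\Pr(W\mid\beta,\gamma,\delta)^2\big]\ge 1/16 .$$
We split this event according to whether $t=t'$.

*Equal indices.* Fix $\kappa'$. The variable $Z$ of the first run still has law $\nu$. On $W'\cap\{t=t'\}$ it lies in the three sets
$$L(\delta,\kappa'),\qquad\{(\mathbf w,t):w_t\in S_t(\gamma,\kappa')\},\qquad T(\beta,\kappa').$$
These are independent. By Lemma 14 the probability is at most $(n\cdot n^{-1}\cdot K^{-1})^{1/3}=1/32$.

*Different indices.* Fix $\kappa$ and $\kappa'$. The variable $\mathbf w$ still has law $\pi$. On $W\cap W'\cap\{t\ne t'\}$ it lies in the projection of $L(\delta,\kappa)$, and in
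$$\bigcup_{i\ne j}\{\mathbf w: w_i\in S_i(\gamma,\kappa),\ w_j\in S_j(\gamma,\kappa')\},$$
where $i,j\in\{1,\dots,K\}$. These two sets are independent. The coordinates of $w_i$ and $w_j$ have correlation $1/4$, so by (1) the union has measure at most $K^2n^{-8/5}$. By Lemma 14 the probability is at most $Kn^{-3/10}=1/64$.

Altogether $1/16\le1/32+1/64$, a contradiction. ∎

## 5 The Classification

### 5.1 Four observed nodes

A node $p\in S$ **dominates** $S$ if the nodes of $S$ that are not children of $p$, including $p$ itself, form a face.

**Lemma 17.** *In a gap-free mDAG, every set $S$ of three pairwise adjacent nodes has a dominating node. Given $z\in S$ with no child in $S$, the dominating node can be chosen different from $z$.*

*Proof.* If $S$ contains no edge, it is a face by Lemma 12, and every node dominates. Otherwise take $p$ with a child but no parent in $S$. The third node is a child or a sibling of $p$, so $p$ dominates. ∎

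**Proposition 18.** *Every gap-free mDAG with at most four nodes is reducible.*

*Proof.* We use induction on $|V|$. By Lemma 7 and Prop. 9, we are done if $G$ has a leaf, or acquires one when a detachable node is detached. In the other cases we exhibit a latent-free simplification. It is exact when the independences that define its model are d-separations of $G$.

We distinguish cases by the adjacency graph. An isolated node is a leaf, so there are four cases.

**No triangle.** All faces have at most two nodes. Let $a\leftrightarrow b$. By Lemma 11, one of the two, say $a$, has no $u\neq b$ with $u\rhd a$. If $b\not\to a$, then $a$ is detachable. If $b\to a$, Lemma 10 excludes any $v\ne a$ with $v\rhd b$, so $b$ is detachable. Detaching preserves adjacency, and we repeat until no siblings remain.

**A triangle $\{a,b,c\}$, and $u$ adjacent only to $a$.** Unless $u$ is a leaf, $u\rhd a$. Up to symmetry there are three subcases.

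- *Neither $b\rhd a$ nor $c\rhd a$.* Say $b\rhd c$. The DAG with edges $u\to a$, $a\to b$, $a\to c$, $b\to c$ is a simplification. It is exact because $a$ d-separates $u$ from $\{b,c\}$ in $G$.
- *Both $b\rhd a$ and $c\rhd a$.* By Lemma 10, $a$ has no children. By Lemma 17 we may assume that $b$ dominates the triangle. The DAG with $b\to c$ and edges from $u,b,c$ to $a$ is a simplification. It is exact because $u$ is independent of $\{b,c\}$.
- *Only $b\rhd a$.* Then $a\to c$, and $a,c$ are not siblings. By Lemma 10, $a$ is not an ancestor of $b$. So $b$ has no parents and $c$ has no children. Unless $c$ is a leaf, $b\leftrightarrow c$. If also $b\leftrightarrow a$, then Lemma 10 applies to $u,a,c$ in $G/b$, which is impossible. So $b$ is detachable, and detaching it makes $c$ a leaf.

**Exactly one non-adjacent pair $u,v$.** Let $a,b$ be the other two nodes. Call $a$ a *collider* if $u\rhd a$ and $v\rhd a$, and similarly for $b$. Call an edge *pure* if its ends are not siblings. A non-collider has a pure edge to $u$ or to $v$.

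- *Two colliders.* By Lemma 10, $u$ and $v$ have no parents. Suppose $u$ does not dominate $\{u,a,b\}$. Then $u$ has no children, it is a sibling of $a$ and of $b$, and $\{u,a,b\}$ is not a face. Name the nodes so that $b\not\to a$. Lemma 15 applies to $(A,B,C,D)=(u,v,a,b)$, which is impossible.

  So $u$ dominates $\{u,a,b\}$, and likewise $v$ dominates $\{v,a,b\}$. Say $a\rhd b$. The DAG with $a\to b$ and all edges from $\{u,v\}$ to $\{a,b\}$ is a simplification. It is exact because $u$ and $v$ are independent.
- *One collider, say $a$.* We may assume that $b\to v$ is pure. By Lemma 10, $a$ has no children. By Lemma 17, write $\{u,b\}=\{p,q\}$ with $p$ dominating $\{u,b,a\}$. The DAG with $p\to q$, $b\to v$ and edges from $u,b,v$ to $a$ is a simplification. It is exact because $b$ d-separates $u$ from $v$.
- *No collider.* If $a$ and $b$ have pure edges to the same node of $\{u,v\}$, that node is a leaf. Otherwise we may assume that $a\to v$ and $b\to u$ are pure, with $u\rhd a$ and $v\rhd b$. One of $a,b$ has no parents, say $b$, and then $v\leftrightarrow b$. If $a\leftrightarrow b$, Lemma 10 applies to $u,a,v$ in $G/b$, which is impossible. So $b$ is detachable, and detaching it makes $v$ a leaf.

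**All pairs adjacent.** Suppose some node dominates $V$, which is automatic for three nodes. By Lemma 17 we can order $V$ so that each node dominates the set formed by itself and the later nodes. The complete DAG in this order is a simplification. It is exact because it realizes every distribution.

Suppose instead that $|V|=4$ and no node dominates $V$. For each $v$, the set $N(v)$ of non-children of $v$ is not a face, so by Lemma 12 it contains an edge. We derive a contradiction in both possible subcases.

- *Some node $B$ has two children $C,D$.* Then $N(B)=\{A,B\}$ is not a face, and $A\to B$. Thus $A$ has no parents, and the edge in $N(A)$ must join $C$ and $D$, say $C\to D$. Hence $N(A)=\{A,C,D\}$, and Lemma 15 applies.
- *Every node has at most one child.* Choose $A$ with no parent and with a child $B$. Then $N(A)=\{A,C,D\}$ contains an edge, say $C\to D$, and $N(C)=\{A,B,C\}$. The only other possible edges are $B\to D$, $D\to B$ and $B\to C$, and at most one of them is present. Pairs not joined by an edge are siblings.

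  If $B\to C$ is absent, Lemma 13 applies, after exchanging $(A,B)$ with $(C,D)$ if necessary. If it is present, then $N(B)=\{A,B,D\}$ is not a face either, and Lemma 16 applies. ∎

### 5.2 Two latent causes per district

**Proposition 19.** *Let $G$ be a gap-free mDAG in which every district has at most two maximal faces. Then $G$ is reducible.*

*Proof.* Exact simplifications preserve both hypotheses. It therefore suffices to find one with fewer confounded nodes, whenever there is a confounded node. By Prop. 9 we may assume that no node is detachable. Below, "first" refers to a fixed topological order.

Call a confounded node *initial* if none of its ancestors is confounded. Choose an initial node $k$ with as few parents as possible, preferring a simple node in case of a tie. Let $U$ be its district. We use the following fact twice.

> (∗) Let $a,b$ be siblings of $k$, with $a$ an ancestor of $b$. Every parent $y$ of $a$ outside $U\cup\mathrm{pa}(k)$ is a parent of $b$.

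If not, then $y\not\sim b$. Restrict to $k$, $y$ and a directed path from $a$ to $b$. Since $k$ is initial, it is not on the path and has no parent in the restriction. Conditioning on $k$ makes $a,b$ siblings and leaves $y\not\sim b$. Lemma 10 then gives a gap, which proves (∗).

**Step 1: $\mathrm{pa}(k)\subseteq\mathrm{pa}(v)$ for every sibling $v$ of $k$.** Otherwise fix $y\in\mathrm{pa}(k)$ for which this fails, and let $v$ be the first sibling of $k$ that is not a child of $y$. Since $k$ is initial, $y\not\sim v$.

By Lemma 10, $k$ is not an ancestor of $v$. By Lemma 11, every parent of $v$ is adjacent to $k$, and is therefore a parent or a sibling of $k$. They cannot all be parents of $k$, since $v$ would then be initial with fewer parents. So some sibling of $k$ is an ancestor of $v$. Let $x$ be the first one.

By the choice of $v$ we have $y\to x$. By Lemma 10, $x$ and $v$ are not siblings. It follows that $k$ lies in both maximal faces of $U$, and that $x$ is simple. All nodes of $U-k$ are then siblings of $k$, so $x$ has no parent in $U$.

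As $\mathrm{pa}(v)\subseteq U\cup\mathrm{pa}(k)$, fact (∗) gives $\mathrm{pa}(x)\subseteq\mathrm{pa}(k)$. Thus $x$ is initial and simple, with no more parents than $k$. This contradicts the choice of $k$ and proves Step 1.

Since $k$ is not detachable, it is not simple. So $U$ has two maximal faces $L,M$, and $k\in L\cap M$. For $v\in U$ put $E(v)=\mathrm{pa}(v)\setminus U$. Step 1 says that $\mathrm{pa}(k)=E(k)\subseteq E(v)$.

**Step 2: the sets $E(v)$ increase along directed paths, and form a chain.** The first claim follows from Step 1 and (∗).

For the second, suppose $y\in E(a)\setminus E(b)$ and $y'\in E(b)\setminus E(a)$. Then $a,b\ne k$, and neither is an ancestor of the other. Hence $y\not\sim b$ and $y'\not\sim a$. Node $k$ has no parent in $\{a,b,y,y'\}$. Restrict to these five nodes and condition on $k$. Lemma 11 gives a gap.

**Step 3: all nodes of $U$ are adjacent.** Suppose $a\in L\setminus M$ and $b\in M\setminus L$ are not adjacent. By Lemma 10, no node of $L\cap M$ is an ancestor of $a$.

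Any $y\in E(a)\setminus E(k)$ would then be non-adjacent to $k$, and Lemma 11 would apply to $y,a,k,b$. So $E(a)=E(k)$. Let $a_0$ be the first node of $U$ among $a$ and its ancestors. It is simple, and $\mathrm{pa}(a_0)=E(a_0)\subseteq E(k)$. By Step 1 it is detachable, a contradiction.

**Step 4: a simplification.** Order $U$ by increasing $E(v)$. Among nodes with equal $E(v)$, put the simple nodes first, in topological order, and then those of $L\cap M$. Obtain $G'$ by making $U$ unconfounded and replacing the edges inside $U$ by the complete DAG in this order.

A directed path that leaves $U$ at $a$ and next enters it at $b$ passes through a node of $E(b)\setminus E(a)$. So it goes forward in the order, and $G'$ is acyclic. The parent sets of $G'$ increase along the order. It remains to check that each node forms a face with its new children.

Let $a\in L\setminus M$. Every later node of $M\setminus L$ is joined to $a$ by an edge (Step 3), and that edge points away from $a$ (Step 2 and the choice of order). So the new children of $a$ lie in $L$. The case $a\in M\setminus L$ is symmetric.

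Let $A\in L\cap M$, and suppose it has new children in both $L\setminus M$ and $M\setminus L$. Take one from each, and use Step 3 to name them so that $C\to D$. Both $E(C)$ and $E(D)$ strictly contain $E(A)$, so neither node is an ancestor of $A$. Choose $B\in E(C)\setminus E(A)$. The restriction to $\{A,B,C,D\}$ satisfies the hypotheses of Lemma 15, which is impossible.

**Step 5: exactness.** A classical distribution of $G$ is a product with one factor per district. The factor $q(x_U\mid x_{V\setminus U})$ of $U$ is the probability that every $v\in U$ responds with $x_v$ to the parent values $x_{\mathrm{pa}(v)}$.

For $v\in U$, the set $\{w\in U:E(w)\subseteq E(v)\}$ is closed under taking parents in $U$, by Step 2. So the marginal of $q$ on this set depends on $x_{V\setminus U}$ only through $x_{E(v)}$. The set contains $v$ and all its predecessors in our order. The chain rule therefore writes $q$ as a product of conditional distributions, one for each $v\in U$ given $\mathrm{pa}_{G'}(v)$. Hence $\mathcal C(G)\subseteq\mathcal C(G')$. ∎

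*Proof of Theorem 2.* By Theorem 4, (1) implies (2) and (2) implies (3). If (3) holds, the mDAG of $G$ is gap-free (Sec. 2.2). It is reducible by Prop. 18 or Prop. 19, and Prop. 9 gives (1). ∎

## 6 Conclusion and Related Work

For four observed nodes, and for two latent causes per district, a causal structure has a quantum violation as soon as its classical model is smaller than its conditional independence model. With the enumeration of [13], exactly 996 of the 2809 four-node mDAGs have a gap.

We do not settle the question for arbitrary structures. The smallest ones outside Theorem 2 have five observed and three latent nodes. Our alphabets are also large, especially in Lemma 16, and we make no claim about gaps at prescribed cardinalities.

**Related work.** The classical side of the classification was developed in [2, 11, 13, 20]. For four observed nodes, the equivalence of (1) and (2) was therefore largely known, and our contribution is the equivalence with (3). The closest quantum results are [17] and [14]. The search for gaps across small causal structures is also the subject of [1] and of the work announced in [14].

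We claim no novelty for the transfer principles of Lemma 7, the second of which is post-selected entanglement swapping [24]. Lemmas 11 and 12 adapt the argument of Fritz [10] to transfer Bell's theorem [3].

Running a classical model several times with some latents resampled is a form of inflation [23]. Lemma 14 is a Hölder inequality in the spirit of Finner's [9]. Selecting one of many correlated questions by a shared index is reminiscent of random access codes [16]. The new ingredients are the violations in Lemmas 13, 15 and 16, and the proofs that the six patterns are exhaustive in the two classes.

## A Proof of Proposition 9

**Item 1.** Take a classical or quantum model of a simplification $G'$. Each $u\in S$ is a function of its parents and of private classical noise. In $G$, share this noise on the face formed by $u$ and its new children. By induction along a topological order of $G'$, each new child knows the values of $\mathrm{pa}_{G'}(u)$, so it can compute the value of $u$.

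Thus $\mathcal C(G')\subseteq\mathcal C(G)$ and $\mathcal Q(G')\subseteq\mathcal Q(G)$. If the simplification is exact and $G$ is gap-free, then $\mathcal Q(G')\subseteq\mathcal Q(G)=\mathcal C(G)\subseteq\mathcal C(G')$.

**Item 2.** We realize a simplification by HLP moves. Delete the edges absent from $G'$, and process $S$ in a topological order of $G'$. If $u$ has new children, disconnect it from all latent nodes except one that also feeds those children. Every parent of $u$ is now a parent of each new child, so the third move adds the new edges. Then disconnect $u$ from its remaining latent parents.

A reducible $G$ is thus turned into a latent-free DAG $G'$ with $\mathcal C(G)\subseteq\mathcal C(G')$. By completeness of d-separation [18], an independence satisfied by all of $\mathcal C(G)$ is a d-separation of $G$. So every d-separation of $G'$ holds in $G$.

**Item 3.** Let $F$ be the maximal face containing $w$. No node of $F$ is an ancestor of $w$, since each is a child of all parents of $w$. Detaching therefore preserves acyclicity, and it satisfies Def. 8.

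Let $\lambda$ collect the latents read by $w$. Only nodes of $F$ read them. Bayes' rule gives
$$P(\lambda)\,P(x_w\mid x_{\mathrm{pa}(w)},\lambda)=P(x_w\mid x_{\mathrm{pa}(w)})\,P(\lambda\mid x_w,x_{\mathrm{pa}(w)}).$$
After detaching, $w$ samples from the first factor on the right. The nodes of $F-w$ all know $x_w$ and $x_{\mathrm{pa}(w)}$, and use their shared randomness to draw a common $\lambda$ from the second factor. This reproduces the distribution.

**Item 4.** The set $\mathcal C(G)$ consists of the products of an element of $\mathcal C(G[V-z])$ with an arbitrary $P(x_z\mid x_{\mathrm{pa}(z)})$. So each exact simplification of $G[V-z]$ extends to one of $G$ that leaves $z$ unchanged. ∎

## B The Unrelated Confounders Structure

We use the quantum strategy of [17], with a convenient choice of its parameter. Both faces carry maximally entangled qubits. Let $\psi=(3|01\rangle+|10\rangle)/\sqrt{10}$. Node $a$ outputs $1$ if it finds its two qubits in the state $\psi$, and $0$ otherwise. Nodes $u,v$ measure in the computational basis if $a=0$, and in the Hadamard basis if $a=1$. Then
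$$P(a{=}0,\,uv{=}00)=P(a{=}0,\,uv{=}11)=\tfrac14,\qquad P(a{=}0,\,uv{=}01)=\tfrac1{40},\qquad P(a{=}1)=\tfrac14 .$$
Given $a=1$, the signs $(-1)^u$ and $(-1)^v$ have mean $0$, and their product has mean $3/5$.

In a classical model, $u=f_a(\lambda)$ and $v=g_a(\lambda')$, with $\lambda,\lambda'$ independent. Put $p=\Pr(f_0=0)$ and $q=\Pr(g_0=0)$. Both $pq$ and $(1-p)(1-q)$ are at least $1/4$, which forces $p=q=1/2$.

The event $R=\{f_0=0,\ g_0=1\}$ thus has probability $1/4$, and $R\cap\{a=1\}$ has probability $9/40$. So the laws of $(\lambda,\lambda')$ given $R$ and given $a=1$ are within total variation distance $1/10$.

Given $R$, the signs $(-1)^{f_1}$ and $(-1)^{g_1}$ are independent, and their means are at most $1/5$ in absolute value. Given $a=1$, their product therefore has mean at most $1/25+1/5<3/5$, a contradiction. ∎
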